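\documentclass[a4paper,12pt]{article}
\usepackage{amsmath}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\dckm}{\delta_{\mathrm{CKM}}}
\newcommand{\GeV}{\,\mathrm{GeV}}
\newcommand{\im}{\mathrm{Im}\,}

\begin{document}

\begin{center}
{\large\bf The CKM phase as the only source of CP violation\\
without new quark flavour structure}\\[3mm]
Claude. Autonomous unpublished manuscript
\end{center}

\hrule \vskip 0.3cm
\begin{center}{\small\bf Abstract}\end{center}
We ask whether the CKM phase can generate the baryon asymmetry when new physics has no quark
flavour structure of its own, not even the Yukawa insertions of minimal flavour violation. We show
that it can. The Standard Model is extended by a Majorana neutrino and by vector-like quarks whose
only non-gauge couplings are flavour universal masses. All new phases are removable, and baryon number
is violated only by sphalerons. One heavy quark is automatically long lived, and its decays have a CP
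asymmetry that escapes the suppression by the Jarlskog determinant. A thermal history then gives the
observed asymmetry for heavy quark masses near $10^{12}$ GeV. The sign is fixed by the field content
and the measured phase, and it corresponds to an excess of matter.
\vskip 0.3cm \hrule \vskip 0.5cm

\section{Introduction}

The phase $\dckm$ of the quark mixing matrix describes the CP violation seen in $K$ and $B$ mesons.
Within the Standard Model (SM), however, it falls short of the baryon asymmetry of the Universe (BAU)
by at least ten orders of magnitude \cite{ewSM}. At high temperature it enters through the Jarlskog
determinant, of order $J y_t^4y_c^2y_b^4y_s^2$, where $J$ is the rephasing invariant \cite{Jarlskog}.

Several ways around this suppression are known. Worah \cite{Worah} and Khalil and Sanz \cite{KS}
used supersymmetric models with real but non-universal soft terms. In Ref.~\cite{KS} a flavour
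structure beyond the Yukawa matrices is the essential ingredient, and the result depends on the
Yukawa texture. Other proposals let the Yukawa couplings \cite{BNV} or the masses of new particles
\cite{meso} vary in the early Universe.

The strongest result so far is due to Bigaran, Krnjaic, Langhoff and Xiao \cite{BKLX}, who obtained
the BAU from $\dckm$ with constant parameters and minimal flavour violation. They introduce a flavour
triplet of leptoquarks with baryon number violating couplings, each built from three Yukawa matrices.
The leptoquark masses are split by a further Yukawa-dependent term with a free coefficient. The decay
asymmetry vanishes with this coefficient and changes sign with it. Thus the new interactions still
have to distinguish the generations in a chosen way.

Here we remove this requirement. We give a renormalizable model with the following properties.
\begin{enumerate}
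\item[(i)] At the scale where the model is defined, every term added to the SM is exactly invariant
under the quark flavour group $G=U(3)_Q\times U(3)_u\times U(3)_d$. No Yukawa matrix appears in any of them.
\item[(ii)] The new couplings need not be assumed real, because their phases are unphysical.
\item[(iii)] There is no new violation of baryon number, and the proton is stable.
\item[(iv)] The mass splittings are calculated. They are automatically comparable to the widths, and
they fix the sign of the BAU.
\item[(v)] The observed BAU is obtained from a symmetric thermal initial state, with constant parameters.
\end{enumerate}
Properties (ii) and (v) are shared with Ref.~\cite{BKLX}, while (i), (iii) and (iv) go beyond it.

Several ingredients are taken from earlier work. Vector-like flavour triplets, and the fact that
universal mixing brings no new phases, appear in Ref.~\cite{VLQ}. Asymmetries from the mixing of nearly
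degenerate states \cite{resonant}, with radiatively generated splittings \cite{radiative}, are familiar
from leptogenesis. The conversion of a flavour charge into $B-L$ by a Majorana neutrino is the wash-in
mechanism \cite{washin}, which has been combined with decays governed by new CP violating couplings
\cite{thermalwashin}. Gauge freeze-out followed by lepton number washout is also used in
Ref.~\cite{BKLX}. What is new is that the two SM Yukawa operators alone, acting on a universal
multiplet, produce a sufficiently large flavour charge.

In section 2 we define the model, count its phases and compute the heavy quark mass matrix. In
section 3 we derive the decay asymmetry and the BAU. Section 4 deals with meson decays and other
constraints, and section 5 contains our conclusions.

\section{Vector-like quarks with universal mass terms}

We leave the SM Yukawa interactions unchanged,
\be
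-{\cal L}_Y=\bar Q_L Y^0_u\,\tilde\phi\, u_R+\bar Q_L Y^0_d\,\phi\, d_R+\mathrm{h.c.}
\label{LY}
\ee
We add Dirac fermions $Q'$ and $U'$, with the gauge and $G$ quantum numbers of $Q_L$ and $u_R$
respectively, and one singlet $N$. Kinetic mixing can be removed by shifting the primed fields.
Apart from kinetic terms, the most general renormalizable $G$-invariant Lagrangian is then
\be
-{\cal L}_{\rm new}=(M_0\bar Q'_L+m\,\bar Q_L)Q'_R+\bar U'_L(M_0'U'_R+m'u_R)
+h_\alpha\bar\ell_\alpha\tilde\phi N+\tfrac12M_N\overline{N^c}N+\mathrm{h.c.},
\label{Lnew}
\ee
where $M_0$, $m$, $M_0'$ and $m'$ are numbers, not matrices. As with universal soft terms in
supergravity, we impose Eq.~(\ref{Lnew}) on the $\overline{\rm MS}$ parameters at a high scale
$\Lambda$. The separate flavour symmetries of $Q'$ and $U'$ are broken only softly, so no new Yukawa
coupling is generated by running.

All the phases in Eq.~(\ref{Lnew}) can be removed. Rephasing $Q'_R$, $Q'_L$, $U'_L$, $U'_R$ and $N$, in
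this order, makes $m$, $M_0$, $m'$, $M_0'$ and $M_N$ positive. Rephasing $\ell_\alpha$ together with
$e_{R\alpha}$ makes $h_\alpha$ real. None of these steps touches Eq.~(\ref{LY}), and the group $G$
remains available to reduce $Y^0_{u,d}$ to six eigenvalues and the CKM matrix $V$. As usual we set the
strong CP angle $\bar\theta$ to zero. Hence $\dckm$ is the only phase, and the whole theory conserves
CP if $J=0$.

Let $t_Q=\tan\theta_Q=m/M_0$ and $t_U=\tan\theta_U=m'/M_0'$. Two flavour blind rotations give three
doublets $\Psi_i$ of common mass $M=(M_0^2+m^2)^{1/2}$, three singlets $U_i$ of common mass
$M_U=(M_0'^2+m'^2)^{1/2}$, and the light fields $q$ and $u$. Eq.~(\ref{LY}) becomes
\be
-{\cal L}_Y=(\bar q+t_Q\bar\Psi_L)\left[Y_u\,\tilde\phi\,(u+t_UU_R)+Y_d\,\phi\,d_R\right]+\mathrm{h.c.}
\label{Lmass}
\ee
Here $Y_u=\cos\theta_Q\cos\theta_U\,Y_u^0$ and $Y_d=\cos\theta_Q\,Y^0_d$ are the measured Yukawa
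matrices. We work in the basis
\be
Y_u=\mathrm{diag}(y_u,y_c,y_t),\qquad Y_d=V\,\mathrm{diag}(y_d,y_s,y_b),
\ee
define $X_{u,d}=Y_{u,d}Y_{u,d}^\dagger$, and take $M\ll M_U<\Lambda$.

Higgs loops lift the degeneracy of the $\Psi_i$. At one loop the kinetic term of $\Psi_L$ is multiplied
by $1+A$. At $p^2=M^2$ and renormalization scale $\Lambda$,
\begin{align}
A&=\frac{t_Q^2}{16\pi^2}\left[(X_u+X_d)\,I(0)+t_U^2X_u\,I(M_U)\right],\\
I(m_f)&=\int_0^1dx\;x\,\ln\frac{\Lambda^2}{(1-x)(m_f^2-xM^2)-i0}\,,
\end{align}
where $m_f$ is the mass of the quark in the loop. Up to terms of order $M^2/M_U^2$,
\be
I(0)=L+\frac{i\pi}{2},\quad I(M_U)=L_U,\qquad
L=\ln\frac{\Lambda}{M}+1,\quad L_U=\ln\frac{\Lambda}{M_U}+\frac34 .
\ee
The poles solve $\det[p^2(1+A)-M^2]=0$. The effective Hamiltonian is therefore ${\cal H}=M(1-A/2)$, or
\be
{\cal H}=M-\frac{i\gamma}{2}\left[(1-ia_u)X_u+(1-ia_d)X_d\right],
\label{Heff}
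\ee
\be
\gamma=\frac{t_Q^2M}{32\pi},\qquad a_d=\frac{2}{\pi}L,\qquad a_u=\frac{2}{\pi}\left(L+t_U^2L_U\right).
\ee
For antiparticles one replaces $V$ by $V^*$.

The splittings and the widths in Eq.~(\ref{Heff}) come from the same loop, so they are comparable
whatever the size of the couplings. The quark $U$ is too heavy to be emitted in the decay. It
contributes to the masses but not to the widths, and the two matrices then fail to commute. The
eigenvectors of ${\cal H}$ are those of
\be
{\cal K}=X_u+rX_d,\qquad r=\frac{1-ia_d}{1-ia_u},\qquad \im r=\frac{a_u-a_d}{1+a_u^2}>0 .
\label{r}
\ee
The phase of $r$ is CP even and plays the role of a strong phase.

We will need entries of ${\cal H}$ much smaller than $\gamma y_t^2$, so we must check that higher orders
do not overwhelm them. By $G$ covariance, ${\cal H}$ is at each order a polynomial in $X_u$ and $X_d$
with flavour blind coefficients. The term proportional to the unit matrix is real, since $\Psi$ cannot
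decay without a Yukawa vertex on its line. In the block of the first two generations, a monomial with
two or more factors is smaller than the linear terms by a factor $y_b^2$ or less. For example,
$(X_dX_uX_d)_{ij}\simeq y_t^2y_b^4V_{ib}V^*_{jb}$. The same argument applies to the decay vertices.
Higher orders therefore only correct the coefficients in Eq.~(\ref{Heff}).

At two loops, the $SU(3)$, $SU(2)$ and top corrections to the coefficients are the same for up and down
quarks in the loop. Only hypercharge distinguishes them. Its coefficients in the Yukawa beta functions
are $17/12$ and $5/12$, so $d\ln(y_c^2/y_s^2)/d\ln\mu=-2g'^2/16\pi^2$. Inserting this running in the
logarithmic integral from $M$ to $\Lambda$ gives the leading logarithm
\be
a_u-a_d\simeq\frac2\pi\left[t_U^2L_U-\frac{g'^2L^2}{16\pi^2}\right].
\label{hyper}
\ee
We take $t_U$ large enough for the one-loop term to dominate. For the scales used below, the two terms
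are equal at $t_U\simeq0.15$.

\section{Baryon asymmetry and universal mass terms}

The quantity to be reproduced is \cite{Planck}
\be
\eta_B=\frac{n_B}{s}=(8.7\pm0.1)\times10^{-11}.
\label{obs}
\ee
It arises in three steps. The longest lived heavy quark has CP asymmetric branching ratios. It freezes
out and then decays, leaving an excess of $s_R$ and an equal deficit of $b_R$. Finally, $N$ and the
sphalerons turn this flavour charge into baryon number.

For numerical values we use the SM parameters \cite{running} evolved to about $10^{12}$ GeV and rounded:
\begin{gather}
(y_u,y_c,y_t)=(3\times10^{-6},\;1.6\times10^{-3},\;0.49),\nonumber\\
(y_d,y_s,y_b)=(7\times10^{-6},\;1.4\times10^{-4},\;6.8\times10^{-3}),\label{inputs}\\
|V_{us}|=0.225,\quad |V_{cb}|=0.046,\quad |V_{ub}|=0.0041,\quad J=3.8\times10^{-5},\nonumber
\end{gather}
together with $\alpha_3=0.029$ and $\alpha_2=0.024$.

\medskip\noindent{\it The decay asymmetry.}
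Write $x_{ij}=(X_d)_{ij}=\sum_\beta y_\beta^2V_{i\beta}V_{j\beta}^*$. The widths that follow from
Eq.~(\ref{Heff}) are $\Gamma_3\simeq\gamma y_t^2$, $\Gamma_2\simeq\gamma y_c^2$ and
\be
\Gamma_1=\gamma\bar y^2,\qquad \bar y^2\simeq y_u^2+x_{11}=1.8\times10^{-9}.
\label{G1}
\ee
The omitted term in $\bar y^2$ is of order $|x_{21}|^2/y_c^2$, about $3\%$ of the total. The state
$\Psi_1$ lives about 1400 times longer than $\Psi_2$, much as $K_L$ outlives $K_S$.

Let $\psi=(1,\psi_2,\psi_3)$ be its eigenvector, with ${\cal K}\psi=k\psi$ and $k\simeq y_u^2+rx_{11}$.
The third row gives
\be
\psi_3=-\frac{r\,(x_{31}+x_{32}\psi_2)}{y_t^2+rx_{33}-k}\,,
\ee
and the second row then gives
\be
\psi_2=-w\,x_{21},\qquad w=\frac{r}{y_c^2+rx_{22}}\,.
\label{psi2}
\ee
The relative corrections are of order $y_b^2/y_t^2$ and $\bar y^2/y_c^2$, both below $10^{-3}$. They
are equally small in the asymmetry. Indeed, for real $r$ the matrix ${\cal K}$ is Hermitian, the
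antiparticle eigenvector is $\psi^*$ and there is no asymmetry, so every correction also carries a
factor $\im r$.

By Eq.~(\ref{Lmass}), the amplitude for $\Psi_1\to d_{R\alpha}\,\phi$, with $\alpha=d,s,b$, is
proportional to $(Y_d^\dagger\psi)_\alpha$. To the same accuracy we may drop $\psi_3$. The amplitude
and its CP conjugate are
\be
{\cal A}_\alpha=y_\alpha\left(V^*_{u\alpha}-w\,x_{21}V^*_{c\alpha}\right),\qquad
\bar{\cal A}_\alpha=y_\alpha\left(V_{u\alpha}-w\,x^*_{21}V_{c\alpha}\right),
\ee
so that
\be
|{\cal A}_\alpha|^2-|\bar{\cal A}_\alpha|^2
=4y_\alpha^2\,\im w\sum_\beta y_\beta^2\,\im\!\left(V_{u\alpha}V_{c\beta}V^*_{u\beta}V^*_{c\alpha}\right).
\ee
For $\alpha=d,s,b$ the sum equals $J(y_s^2-y_b^2)$, $J(y_b^2-y_d^2)$ and $J(y_d^2-y_s^2)$ respectively.
The three rate differences add up to zero, as CPT requires. The one for $d_R$ is smaller than the others
by $y_d^2/y_s^2$ and can be neglected. Dividing by $\bar y^2$, we find
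\be
\epsilon\equiv{\rm Br}(\Psi_1\to s_R\phi)-{\rm Br}(\bar\Psi_1\to\bar s_R\bar\phi)
=\frac{4J\,y_s^2\,y_b^2\,y_c^2}{\bar y^2\,|y_c^2+rx_{22}|^2}\;\im r\simeq0.027\;\im r ,
\label{eps}
\ee
with the opposite asymmetry for $b_R$. In the last step we used $x_{22}/y_c^2=0.045$ and $r\simeq0.9$.

Eq.~(\ref{eps}) is the central result. It is homogeneous of degree zero in the Yukawa couplings, whereas
the Jarlskog determinant has degree twelve. Small couplings make the decay slow, but they do not make
it symmetric. The formula needs only $\Gamma_2t\gg1$, so that there is time to resolve the second
generation.

\medskip\noindent{\it Freeze-out and decay.}
We start from a symmetric thermal bath at any temperature between about $M/3$ and $M_U/30$. The $\Psi_i$
are then thermalized by gauge interactions, while the $U_i$ are absent. The expansion rate is
$H=1/2t=1.66\sqrt{g_*}\,T^2/M_{\rm Pl}$, with $g_*=106.75$. Neglecting hypercharge, the $s$-wave
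annihilation cross section is
\begin{align}
\sigma v&=\frac{\pi}{36M^2}\Big[\tfrac14\sum_{A,B}\alpha_A\alpha_B\,{\rm Tr}\,\{T^A,T^B\}^2
+\sum_A n_A\alpha_A^2\,{\rm Tr}\,T^AT^A\Big]\nonumber\\
&=\frac{\pi}{M^2}\left(\frac{43}{54}\alpha_3^2+\frac13\alpha_3\alpha_2+\frac{27}{64}\alpha_2^2\right)
\simeq\frac{3.6\times10^{-3}}{M^2}.
\end{align}
The $T^A$ are the generators in the $({\bf 3},{\bf 2})$ representation. The first term describes
annihilation into gauge bosons. The second describes annihilation into SM fermions and Higgs bosons, with
$n_A=3$ for $SU(3)$ and $n_A=25/8$ for $SU(2)$. The standard freeze-out solution \cite{KT} for
$\eta_1=n_{\Psi_1}/s=n_{\bar\Psi_1}/s$ is
\be
\eta_1=\frac{x_f}{\xi},\qquad x_f=\ln(b\xi)-\tfrac12\ln\ln(b\xi),
\label{eta1}
\ee
where $\xi=0.264\sqrt{g_*}\,M_{\rm Pl}M\sigma v=1.2\times10^{17}\GeV/M$ and $b=0.145\times12/g_*$.

The decays of interest take place at $T\sim M/200$. Inverse decays are then negligible, and thermal
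corrections to ${\cal H}$ are suppressed by $T^2/M^2$. Elastic gauge scattering is fast, but it is
flavour blind and leaves $\psi$ unchanged. The net number of $s_R$ per unit entropy injected up to time
$t$ is therefore
\be
\eta_s(t)=\epsilon\,\eta_1\left(1-e^{-\Gamma_1t}\right),
\label{etas}
\ee
with the opposite number of $b_R$.

The shorter lived states contribute little. The eigenvector of $\Psi_2$ is $(wx_{12},1,0)$, so its
rate differences have the same size as those of $\Psi_1$, but they act only for a time $1/\Gamma_2$.
The same holds for the interference of the two states. The relative correction to Eq.~(\ref{etas}) is
of order $1/\Gamma_2t$, which is a few per cent below. That of $\Psi_3$ is far smaller.

\medskip\noindent{\it Conversion into baryon number.}
For simplicity let $N$ couple only to $\ell_\tau$, and let it decouple near $10^{10}$ GeV. At that
temperature both sphalerons and the $t$, $b$, $c$ and $\tau$ Yukawa interactions are in equilibrium,
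while the strange Yukawa interaction is not \cite{washin,GS}. The chemical potentials obey
\begin{gather}
\mu_t=\mu_{q_3}+\mu_\phi,\quad \mu_b=\mu_{q_3}-\mu_\phi,\quad
\mu_c=\mu_{q_2}+\mu_\phi,\quad \mu_\tau=\mu_{\ell_\tau}-\mu_\phi,\nonumber\\
\sum_i(2\mu_{q_i}-\mu_{u_i}-\mu_{d_i})=0,\qquad \sum_i(3\mu_{q_i}+\mu_{\ell_i})=0 .
\end{gather}
We measure charge densities in units of $T^2/6$. The baryon number of generation $i$ is then
$B_i=2\mu_{q_i}+\mu_{u_i}+\mu_{d_i}$, with $B=\sum_iB_i$. Let $3\zeta$ be the injected $s_R$ density and
let $\Delta=B-L$. The charges conserved by the fast reactions require
\begin{gather}
\mu_u=\mu_d=\mu_s-\zeta,\qquad B_1=B_2-\zeta=B_3+\zeta=B/3,\nonumber\\
\mu_e=\mu_\mu=0,\qquad \mu_{\ell_e}=\mu_{\ell_\mu}=B/6,\qquad
\Delta=B/3-2\mu_{\ell_\tau}-\mu_\tau,\\
\sum_i(\mu_{q_i}+2\mu_{u_i}-\mu_{d_i}-\mu_{\ell_i}-\mu_{e_i})+2\mu_\phi=0 .\nonumber
\end{gather}
The last condition is hypercharge neutrality.

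The strong sphaleron condition gives $\sum_i\mu_{q_i}=B/4$. Since $B_3=4\mu_{q_3}$ and
$B_1=2\mu_{q_1}+2\mu_d$, it follows that $\mu_{q_2}=\mu_d+\zeta/4$, and hence
\be
\sum_i(\mu_{u_i}-\mu_{d_i})=3\mu_\phi-\tfrac34\zeta .
\label{UD}
\ee
The weak sphaleron condition gives $\mu_{\ell_\tau}=-13B/12$. The equations for hypercharge and for
$\Delta$ become
\be
\tfrac73B+\tfrac{15}{2}\mu_\phi=\tfrac98\zeta,\qquad \Delta=\tfrac{43}{12}B+\mu_\phi .
\ee
Eliminating $B$ and $\mu_\phi$, we obtain
\be
\mu_{\ell_\tau}+\mu_\phi=\frac{251}{589}\,(3c\,\zeta-\Delta),\qquad c=\frac{42}{251}.
\label{c}
\ee
Physically, the negative hypercharge of the $s_R$ excess is balanced in part by Higgs bosons, and $N$
responds to them by producing antileptons. As a check, letting $N$ equilibrate a second lepton flavour
gives $c=123/494$ by the same steps. This agrees with the value $82/247-41/494$ that follows from
Table II of Ref.~\cite{washin}.

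Decays and inverse decays of $N$ have the rate density $\gamma_N=T^3z^2K_1(z)\Gamma_N/\pi^2$, where
$z=M_N/T$ and $\Gamma_N=h_\tau^2M_N/8\pi$. They change the $B-L$ density at the rate
$\gamma_N(\mu_{\ell_\tau}+\mu_\phi)/T$. There is no leptogenesis source, since the lepton sector has no
phase. Thus
\be
\frac{d\eta_{B-L}}{dt}=\Gamma_w\,(c\,\eta_s-\eta_{B-L}),\qquad
\Gamma_w=\frac{251}{589}\,\frac{6}{\pi^2}\,z^2K_1(z)\,\Gamma_N .
\ee
We integrate this equation with Eq.~(\ref{etas}) and include the sphaleron factor $28/79$ \cite{HT}.
The result is
\be
\eta_B=\frac{28}{79}\,\frac{42}{251}\;\frac{\epsilon\,\eta_1\,f}{D},\qquad
f=\int_0^\infty dt\;\Gamma_1e^{-\Gamma_1t}\left(1-e^{-W(t)}\right),
\label{BAU}
\ee
where
\be
W=\int_t^\infty\Gamma_w\,dt'=0.26\,K_N\int_z^\infty z'^3K_1(z')\,dz',\qquad K_N=\frac{\Gamma_N}{H(M_N)} .
\ee
The factor $D$ accounts for the entropy released by the decays. Integrating $dS=dE/T$ to first order gives
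\be
D=1+\sqrt\pi\,M\eta_1/T_1,
\ee
where $T_1$ is the temperature at $t=1/\Gamma_1$.

For $K_N\gg1$ the last factor in $f$ drops from one to zero within $\Delta z\sim1$. Then
$f\simeq1-e^{-\Gamma_1t_N}$ is the fraction of $\Psi_1$ that decay before $N$ decouples, at the time
$t_N$ when $W\simeq1/2$. We take $K_N=30$, which corresponds to a neutrino mass of $0.03$ eV. The
decoupling temperature is then $T_N\simeq M_N/8.7$.

\medskip\noindent{\it Size and sign.}
Let us choose
\be
t_Q=t_U=\tfrac12,\qquad M_U=10^2M,\qquad \Lambda=10^4M .
\label{bench}
\ee
Then $L=10.2$, $L_U=5.4$, $a_d=6.50$ and $a_u=7.35$. This gives $\im r=0.0155$ and
$\epsilon=4.2\times10^{-4}$. Table~\ref{tab} lists the values of Eq.~(\ref{BAU}) for several masses.
The observed asymmetry is found for $M\simeq2\times10^{12}$ GeV and $M_N\simeq7.5\times10^{10}$ GeV,
with universality imposed at $2\times10^{16}$ GeV.

\begin{table}[ht]
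\begin{center}
\begin{tabular}{ccccccc}
\hline
$M$ [GeV] & $M_N$ [GeV] & $\eta_1$ & $\Gamma_1$ [GeV] & $f$ & $D$ & $\eta_B$\\
\hline
$2\times10^{12}$ & $1.5\times10^{11}$ & $1.0\times10^{-4}$ & 9.1 & 0.011 & 1.2 & $2\times10^{-11}$\\
$2\times10^{12}$ & $7.5\times10^{10}$ & $1.0\times10^{-4}$ & 9.1 & 0.043 & 1.2 & $9\times10^{-11}$\\
$2\times10^{12}$ & $4\times10^{10}$ & $1.0\times10^{-4}$ & 9.1 & 0.14 & 1.2 & $3\times10^{-10}$\\
$4\times10^{12}$ & $4\times10^{10}$ & $1.8\times10^{-4}$ & 18 & 0.26 & 1.5 & $8\times10^{-10}$\\
\hline
\end{tabular}
\caption{\footnotesize The BAU from the analytic expressions in the text, for the inputs of
Eqs.~(\ref{inputs}) and (\ref{bench}) and $K_N=30$.}
\label{tab}
\end{center}
\end{table}

These are leading order values. The main corrections are the following.
\begin{itemize}
\item Eq.~(\ref{eta1}) omits velocity corrections, Sommerfeld factors and annihilation into
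$\Psi_{2,3}$. With $x_f\simeq6$ and $\alpha_3\simeq0.03$, each is a few tens of per cent. We allow a
factor of two in $\eta_1$.
\item The hypercharge term in Eq.~(\ref{hyper}) lowers $\im r$ by about $10\%$. Flavour blind running
reduces both $L$ and $L_U$ and largely cancels in $\im r\propto L_U/L^2$. We allow $20\%$ in total.
\item Mixing between $q_2$ and $q_3$, and the muon Yukawa interaction, approach equilibrium near $T_N$.
The first replaces the right side of Eq.~(\ref{UD}) by $(28\mu_\phi-8\zeta)/9$. With the first, the
second or both in equilibrium, $c=0.167$ changes to $0.195$, $0.160$ or $0.186$.
\item The strange Yukawa interaction relaxes $\eta_s$ at a rate of about $HT_s/T$, with
$T_s\simeq2.5\times10^9$ GeV \cite{GS}. For a charge growing linearly in time, the fraction lost is
$T_s/3T_N$. This is $10\%$ in the second row and below $20\%$ in all rows.
\item The energy stored in $\Psi_1$ changes $H(T_N)$ by $3\%$ in the second row and by less than $20\%$
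in the last.
\end{itemize}
If all these effects lower the result, the last row still gives $2\times10^{-10}$, above
Eq.~(\ref{obs}). On the other hand, $\eta_B$ decreases continuously to zero with $h_\tau$. The
corrections therefore shift the parameters at which the observed value is reached, but do not remove
the solution.

The factors $\eta_1$, $f$ and $D$ in Eq.~(\ref{BAU}) are positive, and so is $c$ in each of the regimes
above. Hence $\eta_B$ has the sign of $J(a_u-a_d)$. With the measured $J>0$, the model gives matter
rather than antimatter whenever the one-loop term dominates Eq.~(\ref{hyper}). This is a nontrivial
test. If $U'$ were replaced by a down-type singlet, the extra term would appear in $a_d$ and the same
history would give antimatter. So would the model with $Q'$ alone, where only the hypercharge term
survives.

\section{Meson decays and other constraints}

Below $M_N$ the theory is the SM with a Majorana neutrino mass. The heavy quarks leave dimension-six
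operators, whose effects are of relative order $v^2/M^2\sim10^{-20}$. Therefore $\varepsilon_K$,
$\varepsilon'/\varepsilon$, the CP asymmetries of $B$ decays and the electric dipole moments take their
SM values for all practical purposes.

This is consistent with the two observables for which Ref.~\cite{KS} invoked new contributions. The
measured ${\rm Re}(\varepsilon'/\varepsilon)=(1.66\pm0.23)\times10^{-3}$ \cite{PDG} agrees with the
lattice result $(2.17\pm0.84)\times10^{-3}$ \cite{RBC}. The discrepancy between $S_{\phi K_S}$ and
$\sin2\beta$ seen in 2003 has since disappeared \cite{PDG}. Moreover, Eqs.~(\ref{LY}) and (\ref{Lnew})
conserve baryon number, so nucleon decay gives no constraint.

A single $N$ gives mass to only one neutrino. Any real neutrino mass matrix can be completed by singlets
heavier than the initial temperature. Their $\Delta L=2$ reactions are in equilibrium only above
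$10^{12}$ GeV and do not affect Eq.~(\ref{BAU}). Real couplings for these additional singlets would be a
choice rather than a consequence of rephasing, but our asymmetry does not depend on that choice.

Finally, the top Yukawa coupling is larger above the heavy thresholds, which drives the Higgs quartic
coupling downwards. For Eq.~(\ref{bench}) its square stays below about $0.33$. The top loop then lowers
the quartic by at most $6\,(0.33)^2\ln(10^4)/16\pi^2\simeq0.04$ between $M$ and $\Lambda$, while gauge
loops raise it by $0.01$. The SM value at $M$ is close to zero, so the quartic stays above the
metastability limit of about $-0.05$ \cite{IRS}. All couplings remain perturbative up to $\Lambda$.

\section{Conclusions}

We have shown that $\dckm$ can account for the BAU even if all new physics is blind to quark flavour.
Neither the non-universal soft terms of Ref.~\cite{KS} nor the Yukawa-dependent, baryon number violating
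couplings of Ref.~\cite{BKLX} are needed. Universal vector-like masses and one Majorana neutrino are
enough, and they admit no phase of their own. The SM Yukawa couplings split the heavy quarks, make one
of them long lived and give its decays the asymmetry of Eq.~(\ref{eps}). The resulting BAU,
Eq.~(\ref{BAU}), has the observed sign and reaches the observed size.

Universality at $\Lambda$ is a boundary condition that we have not derived, and the predicted sign
relies on it. The model does not address the strong CP or hierarchy problems, and its new states are
beyond direct experimental reach. It establishes that the BAU, by itself, is evidence neither for a new
CP phase nor for a new quark flavour structure.

\end{document}
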